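\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\newcommand{\bu}{\bullet}

\title{Extending tableaux and the nonzero fake degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Billey--Konvalinka--Swanson
which lists the values of the major index on the standard Young
tableaux of any partition shape. Equivalently, the theorem lists the
degrees in which each irreducible representation of the symmetric group
occurs in the coinvariant algebra. Our approach is to fix the positions
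of the largest entries so that the remaining entries can be varied
freely. By the symmetry of the $q$-hook length formula, only the lower
half of the possible values must be realized, and three such fillings
suffice to do this by induction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a partition $\lambda\vdash n$, write $\SYT(\lambda)$ for the set of
its standard Young tableaux, drawn in English notation. An entry $i$ of
$T\in\SYT(\lambda)$ is a \emph{descent} when the row of $i+1$ is
strictly below the row of $i$. Adding up the descents gives the
\emph{major index} $\maj(T)$. The coefficients of
\[
  \SYT(\lambda)^{\maj}(q):=\sum_{T\in\SYT(\lambda)}q^{\maj(T)}
  =\sum_{k}b_{\lambda,k}\,q^k
\]
are known as the \emph{fake degrees}. Lusztig and Stanley showed that
$b_{\lambda,k}$ counts the copies of the irreducible $S_n$-module
$S^\lambda$ in degree $k$ of the coinvariant algebra
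\cite[Prop.~4.11]{Sta79}.

Stanley's $q$-hook length formula, Theorem~\ref{thm:hook} below, expresses
this polynomial as a quotient of products. The lowest and highest
degrees can be read from the formula, but cancellation obscures which
of the coefficients between them vanish. Billey, Konvalinka, and Swanson
found the answer. Let $\lambda'$ be the conjugate of $\lambda$, and put
$b(\lambda):=\sum_i(i-1)\lambda_i$.

\begin{Theorem}[{\cite[Thm.~1.1]{BKS20}}]\label{thm:zeros}
Let $\lambda\vdash n\geq1$ and $k\in\mathbb{Z}$. Then $b_{\lambda,k}>0$
if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $b(\lambda)\leq k\leq\binom n2-b(\lambda')$.
\item[(ii)] If $\lambda$ is a rectangle with more than one row and more
than one column, then $k\neq b(\lambda)+1$ and
$k\neq\binom n2-b(\lambda')-1$.
\end{enumerate}
\end{Theorem}

The proof in \cite[\S4]{BKS20} constructs a map which raises the major
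index of every non-exceptional tableau by one. The map is assembled from
two families of rotation rules and five block rules, and a case analysis
shows that some rule is always available. We know of no other proof in
the literature.

Here we prove Theorem~\ref{thm:zeros} by induction on the shape. We place
the largest entries in such a way that their contribution to $\maj$ does
not depend on the other entries. This transports a whole interval of
major indices from a smaller shape to $\lambda$. One interval or two
always cover the lower half of the range, and symmetry supplies the
upper half. The only outside result we use is the $q$-hook length
formula, and the base cases are checked by hand in
Table~\ref{tab:base}. The argument does not produce the ranked posets on
$\SYT(\lambda)$ which come out of the original proof.

Removing the largest entries of a tableau is a standard device, and the
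first two of our three fillings have appeared before. The first occurs in
Keith's recurrences for $\maj$ with a fixed number of descents
\cite[\S3]{Kei19}. The second is one step in the construction of the
tableau of minimal major index in \cite[\S4]{BKS20}; compare
\cite[Lemma~3.7]{AER18}. The facts collected in Lemma~\ref{lem:basic} are
also well known and appear in \cite{BKS20}. Our contribution is the
induction, together with a third filling which gets past the gaps that
rectangles would otherwise leave.

The analogous existence problem for $\maj$ modulo $n$ is older. The
residue $1$ corresponds to a theorem of Klyachko \cite{Kly74}, for which
Johnson \cite{Joh07} gave a proof by explicit tableaux. Swanson
\cite{Swa18} treated all residues using character estimates. As explained
in \cite{BKS20}, Theorem~\ref{thm:zeros} implies Swanson's classification.
Combined with formulas of Stembridge \cite{Ste89}, it also leads to the
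classification of nonzero fake degrees for the groups $G(m,d,n)$ in
\cite[\S6--8]{BKS20}.

We proceed as follows. Section~\ref{sec:background} fixes notation and
records what we need from the $q$-hook length formula.
Section~\ref{sec:maj} describes the three fillings and proves
Theorem~\ref{thm:zeros}. Section~\ref{sec:des} applies one of the fillings
to the number of descents, and Section~\ref{sec:future} raises a question
about skew shapes.

\section{Background}\label{sec:background}

In this section, we set up notation and normalize the generating
function. A general reference is \cite[Ch.~7]{Sta99}.

\subsection{Partitions and Tableaux}

We identify a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell>0)$
with its diagram, and $(i,j)$ denotes the cell in row $i$ and column $j$.
The \emph{arm} of a cell $c$ is the number of cells to its right in its
row, and the \emph{leg} is the number of cells below it in its column.
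The \emph{hook length} $h_c$ is one more than the sum of the arm and the
leg. A \emph{corner} is a cell with $h_c=1$. A nonempty partition has
exactly one corner if and only if it is a rectangle, where single rows
and single columns count as rectangles.

For real $x$ and $y$, we write $[x,y]$ for the set of \emph{integers} $k$
with $x\leq k\leq y$. We also use $[n]_q:=1+q+\cdots+q^{n-1}$ and
$[n]_q!:=[1]_q[2]_q\cdots[n]_q$.

\subsection{The $q$-Hook Length Formula}

\begin{Theorem}[Stanley, {\cite[Cor.~7.21.5]{Sta99}}]\label{thm:hook}
For every $\lambda\vdash n$,
\[
  \SYT(\lambda)^{\maj}(q)=q^{b(\lambda)}\,
  \frac{[n]_q!}{\prod_{c\in\lambda}[h_c]_q}.
\]
\end{Theorem}

\begin{Definition}
Let $F_\lambda(q):=q^{-b(\lambda)}\SYT(\lambda)^{\maj}(q)$. Its set of
exponents is
\[
  M(\lambda):=\{\maj(T)-b(\lambda):T\in\SYT(\lambda)\}.
\]
Let $d(\lambda):=\binom n2-b(\lambda)-b(\lambda')$.
\end{Definition}

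Since $b(\lambda')=\sum_i\binom{\lambda_i}{2}$, we have
$\binom n2-b(\lambda')=\sum_{i<j}\lambda_i\lambda_j$. Also
$b(\lambda)=\sum_{i<j}\lambda_j$. Hence
\begin{equation}\label{eq:d}
  d(\lambda)=\sum_{1\leq i<j\leq\ell}(\lambda_i-1)\lambda_j.
\end{equation}

\begin{Lemma}\label{lem:basic}
Let $\lambda\vdash n\geq1$ and $d=d(\lambda)$.
\begin{enumerate}
\item[(a)] $M(\lambda')=M(\lambda)$ and $d(\lambda')=d$.
\item[(b)] $0\in M(\lambda)\subseteq[0,d]$, and $M(\lambda)$ is invariant
under $k\mapsto d-k$.
\item[(c)] $1\in M(\lambda)$ if and only if $\lambda$ is not a rectangle.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:hook},
\[
  F_\lambda(q)=\frac{\prod_{i=1}^n(1-q^i)}{\prod_{c\in\lambda}(1-q^{h_c})}.
\]
Conjugation preserves the multiset of hook lengths, which gives (a). The
legs sum to $b(\lambda)$ and the arms sum to $b(\lambda')$, so
$\binom{n+1}{2}-\sum_ch_c=d$. Thus $F_\lambda(q)=q^dF_\lambda(1/q)$, and
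(b) follows because $F_\lambda(0)=1$. Finally, the coefficient of $q$ in
$F_\lambda$ is one less than the number of corners, which gives (c).
\end{proof}

\section{Internal Zeros for $\maj$}\label{sec:maj}

By Lemma~\ref{lem:basic}, the set $M(\lambda)$ lies in $[0,d(\lambda)]$ and
contains both endpoints. It contains $1$ and $d(\lambda)-1$ exactly when
$\lambda$ is not a rectangle. For a single row or column,
$d(\lambda)=0$. Theorem~\ref{thm:zeros} for $\lambda$ is therefore
equivalent to $[2,d(\lambda)-2]\subseteq M(\lambda)$, and by symmetry to
\begin{equation}\label{eq:half}
  [2,\,d(\lambda)/2]\subseteq M(\lambda).
\end{equation}
This is the statement we will prove.

\subsection{Extension Rules}

Each of the following rules starts from an arbitrary standard tableau of
a smaller shape and fills in the rest of $\lambda$ in a fixed way. The
first new entry goes in the top row or begins a new row, so we know
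whether the last old entry becomes a descent without knowing where it is.

\begin{Lemma}\label{lem:rules}
Let $\lambda\vdash n$ have $\ell\geq2$ rows.
\begin{enumerate}
\item[(E1)] If $\lambda_1>\lambda_2$, then $M(\mu)\subseteq M(\lambda)$ for
$\mu=(\lambda_1-1,\lambda_2,\ldots,\lambda_\ell)$.
\item[(E2)] We have $M(\nu)\subseteq M(\lambda)$ for
$\nu=(\lambda_2,\ldots,\lambda_\ell)$.
\item[(E3)] If $m:=\lambda_\ell\geq2$, then
$u+M(\kappa)\subseteq M(\lambda)$ for
$\kappa=(\lambda_1,\ldots,\lambda_{\ell-2},\lambda_{\ell-1}-1)$, where
\[
  N:=n-m,\qquad u:=2N-(\ell-1)m-(\ell-2).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (E1), take $T\in\SYT(\mu)$ and put $n$ at the end of the first row.
No descent is created, and $b(\lambda)=b(\mu)$.

For (E2), take $T\in\SYT(\nu)$. The cells of $\lambda$ outside $\nu$ are
the bottom cells of the columns of $\lambda$. Fill them from left to
right with $|\nu|+1,\ldots,n$. The result is standard. The first new
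entry is in row $\ell$, below all of $T$, and each later entry is weakly
above its predecessor. So the only new descent is $|\nu|$, and
$b(\lambda)=b(\nu)+|\nu|$.

For (E3), take $T\in\SYT(\kappa)$, whose largest entry is $N-1$. Put $N$
in cell $(\ell,1)$, put $N+1$ in cell $(\ell-1,\lambda_{\ell-1})$, and
complete row $\ell$ with $N+2,\ldots,n$. The result is standard because
$\lambda_{\ell-1}\geq2$. The new descents are $N-1$ and $N+1$, so $\maj$
grows by $2N$, while $b(\lambda)=b(\kappa)+(\ell-1)m+(\ell-2)$.
\end{proof}

\begin{Example}
For $\lambda=(5,4,3,3)$, the rules (E1), (E2), and (E3) use the following
fillings, where the dots stand for any standard tableau.
\[
\begin{matrix}
\bu&\bu&\bu&\bu&15\\
\bu&\bu&\bu&\bu\\
\bu&\bu&\bu\\
\bu&\bu&\bu
\end{matrix}
\qquad\qquad
\begin{matrix}
\bu&\bu&\bu&\bu&15\\
\bu&\bu&\bu&14\\
\bu&\bu&\bu\\
11&12&13
\end{matrix}
\qquad\qquad
\begin{matrix}
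\bu&\bu&\bu&\bu&\bu\\
\bu&\bu&\bu&\bu\\
\bu&\bu&13\\
12&14&15
\end{matrix}
\]
\end{Example}

\subsection{Base Cases}

Table~\ref{tab:base} evaluates Theorem~\ref{thm:hook} for the shapes at
which the induction starts. Every displayed factor has nonnegative
coefficients, and \eqref{eq:half} is visible in each row. For instance,
in the last row the exponents include $\{0,3\}+[2,6]=[2,9]$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|l}
$\lambda$ & Hook lengths & $d(\lambda)$ & $F_\lambda(q)$\\
\hline\hline
$(a,1)$, $a\geq2$ & $a+1,\,a-1,\ldots,1,\,1$ & $a-1$ & $[a]_q$\\
$(2,2)$ & $3,2,2,1$ & $2$ & $1+q^2$\\
$(3,2)$ & $4,3,2,1,1$ & $4$ & $[5]_q$\\
$(3,3)$ & $4,3,3,2,2,1$ & $6$ & $1+q^2[3]_q+q^6$\\
$(3,2,2)$ & $5,4,3,2,2,1,1$ & $10$ & $(1+q^2+q^4)[7]_q$\\
$(3,3,2)$ & $5,4,4,3,2,2,1,1$ & $14$ & $(1+q^4)(1+q^2+q^4)[7]_q$\\
$(3,3,3)$ & $5,4,4,3,3,3,2,2,1$ & $18$ &
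  $(1+q^4)(1+q^3+q^6)(1+q^2[5]_q+q^8)$
\end{tabular}
\medskip
\caption{The base cases.}\label{tab:base}
\end{table}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
We prove \eqref{eq:half} by induction on $n$. Thus, for every nonempty
partition $\rho$ with $|\rho|<n$, we know that
$M(\rho)\supseteq[2,d(\rho)-2]$, and that $M(\rho)=[0,d(\rho)]$ if $\rho$
is not a rectangle.

By Lemma~\ref{lem:basic}(a), we may replace $\lambda$ by $\lambda'$ at
will. We may assume that $\lambda$ is not a single row or column, and that
neither $\lambda$ nor $\lambda'$ is in Table~\ref{tab:base}. Write
$d=d(\lambda)$, let $\ell$ be the number of rows, and keep the notation of
Lemma~\ref{lem:rules}.

\medskip\noindent
\textbf{Case 1: $\lambda_1>\lambda_2$ or $\lambda'_1>\lambda'_2$.}
Conjugate so that $\lambda_1>\lambda_2$. Then $\lambda_1\geq3$, since
otherwise $\lambda'=(n-1,1)$. By (E1), it is enough to show that
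$[2,d/2]\subseteq M(\mu)$. With $w:=n-\lambda_1$, equation \eqref{eq:d}
gives
\[
  d=d(\mu)+w,\qquad d(\mu)\geq(\lambda_1-2)w\geq w.
\]
So $d(\mu)\geq d/2$, and we are done if $\mu$ is not a rectangle.

Suppose $\mu$ is a rectangle, with $\ell\geq2$ rows of length $a\geq2$.
Then
\[
  d(\mu)-w=\binom{\ell}{2}a(a-1)-a(\ell-1)
  =\tfrac12\,a(\ell-1)\bigl(\ell(a-1)-2\bigr).
\]
This is at least $3$ unless $a=2$ and $\ell\leq3$, in which case
$\lambda$ is $(3,2)$ or $(3,2,2)$ and has been excluded. Hence
$d/2<d(\mu)-1$, so $[2,d/2]\subseteq[2,d(\mu)-2]\subseteq M(\mu)$.

\medskip\noindent
\textbf{Case 2: $\lambda_1=\lambda_2$ and $\lambda'_1=\lambda'_2$.}
The second equality says that $m=\lambda_\ell\geq2$. The only such shapes
inside a $3\times3$ square are $(2,2)$, $(3,3)$, $(2,2,2)$, $(3,3,2)$, and
$(3,3,3)$, all of which have been excluded. So we may conjugate to make
$\ell\geq4$. The shape $\kappa$ is not a rectangle, since its last row is
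nonempty and shorter than its first. By (E2), (E3), and induction,
\[
  M(\lambda)\supseteq[2,\,d(\nu)-2]\cup[u,\,u+d(\kappa)].
\]
It remains to check that these two intervals leave no gap and that the
second reaches $d/2$.

For the first point, note that $\lambda$ has at least four cells below
row $2$ and at least two cells in row $\ell$. Using \eqref{eq:d},
$\lambda_1=\lambda_2$, and $N=\sum_{i<\ell}\lambda_i$, we get
\[
  d(\nu)\geq4(\lambda_2-1)+2\sum_{3\leq i<\ell}(\lambda_i-1)
  =2N-2(\ell-1)\geq u+2,
\]
where the last step holds because $m\geq2$ and $\ell\geq4$.

For the second point, \eqref{eq:d} gives
\[
  d-d(\kappa)=m\sum_{i<\ell}(\lambda_i-1)+\sum_{i<\ell-1}(\lambda_i-1)
  =u+(m-1)N-\lambda_{\ell-1}.
\]
Each term of \eqref{eq:d} satisfies
$(\lambda_i-1)\lambda_j\geq(\lambda_i-1)m\geq(m-1)\lambda_i$. Since
$\ell\geq4$, it follows that
\[
  d\geq(m-1)\sum_{i<\ell}(\ell-i)\lambda_i
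  \geq(m-1)(2N+\lambda_1-\lambda_{\ell-1})\geq2(m-1)N.
\]
Therefore $u+d(\kappa)>d-(m-1)N\geq d/2$, which proves \eqref{eq:half}.
\end{proof}

\begin{Example}
Let $\lambda=(4,4,4,4)$, so $d(\lambda)=72$. Rule (E2) with $\nu=(4,4,4)$
gives every value in $[0,36]$ other than $1$ and $35$. Rule (E3) with
$\kappa=(4,4,3)$ and $u=10$ gives $[10,40]$, which includes $35$. By
symmetry, only $1$ and $71$ are missing from $M(\lambda)$.
\end{Example}

\section{Internal Zeros for $\des$}\label{sec:des}

Let $\des(T)$ be the number of descents of $T$. Adin, Elizalde, and Roichman
asked whether the values of $\des$ on a given skew shape form an interval
\cite[Problem~7.5]{AER18}. The case of partition shapes was deduced in
\cite[\S5]{BKS20} from the rotation and block rules, and it is not a
formal consequence of Theorem~\ref{thm:zeros}. We can recover it from the
filling in (E2).

\begin{Theorem}[{\cite[\S5]{BKS20}}]
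If $\lambda\vdash n\geq1$ has $\ell$ rows, then
\[
  \{\des(T):T\in\SYT(\lambda)\}=[\ell-1,\,n-\lambda_1].
\]
\end{Theorem}

\begin{proof}
If $i$ is the first entry of a row other than the top row, then $i-1$ is
a descent. So $\des(T)\geq\ell-1$. Transposing $T$ replaces $\des(T)$ by
$n-1-\des(T)$, so also $\des(T)\leq n-\lambda_1$.

For the reverse inclusion we use induction on $n$, the case of a single
row or column being clear. The filling in (E2) adds exactly one descent,
so every value in $[\ell-1,\,n-\lambda_1-\lambda_2+1]$ occurs. Applying this
to $\lambda'$ and transposing, every value in
$[\ell+\lambda'_2-2,\,n-\lambda_1]$ occurs. Counting the cells of the first
two columns which lie below row $2$ gives
$n-\lambda_1-\lambda_2\geq(\ell-2)+(\lambda'_2-2)$, so there is no gap
between these intervals.
\end{proof}

\section{Future Work}\label{sec:future}

The idea of fixing the largest entries makes sense for any skew shape. Our
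proof, however, also depends on the symmetry in
Lemma~\ref{lem:basic}(b), which came from the product formula for
partition shapes.

\begin{Question}
Can extension rules, applied from both ends of the range, determine the
values of $\maj$ on the standard tableaux of an arbitrary skew shape?
\end{Question}

\end{document}
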